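\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\Ecal{\mathcal E}
\newcommand\Qcal{\mathcal Q}
\newcommand\one{\mathbf 1}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title{\bf The zero mass problem for Klein-Gordon equations with null interactions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong proved that Klein-Gordon systems in $\RR^{3+1}$ with quadratic null forms have global small solutions which decay like $(t+mt^{3/2})^{-1}$, uniformly in the mass $m\in[0,1]$. We give a short proof of this theorem from the standard energy and Sobolev inequalities on hyperboloids. The new point is that every function of the size of the nonlinearity is the divergence of an explicit field with good decay. The decay of the solution then follows from a linear estimate. The proof also allows a different mass in each equation, and needs two fewer derivatives.
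\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier results}

In $\RR^{3+1}$, small localised data give global solutions to quadratic wave equations under the null condition, by Klainerman \cite{K86} and Christodoulou \cite{C86}. The same holds for quadratic Klein-Gordon equations, by Klainerman \cite{K85} and Shatah \cite{S85}. The decay rates are $t^{-1}$ and $t^{-3/2}$ respectively. For coupled systems with fixed masses, see Katayama \cite{Katayama} and LeFloch--Ma \cite{LM-book,LM-cmp}.

The zero mass problem asks for results which are uniform as the mass tends to zero. Such results are known for models involving a Dirac field \cite{DLW,Zhang,Zhao} and for a wave-Klein-Gordon model \cite{Dong19}. The case of general semilinear null forms was settled by Dong \cite{Dong}, and our purpose is to simplify the proof of the main theorem of that paper.

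\subsection{The model}

With $\Box=-\del_t^2+\Delta$, we consider the system
\begin{equation}\label{eq:model}
-\Box v_i+m_i^2v_i=\Qcal_i(v,v),\qquad (v_i,\del_tv_i)|_{t=2}=(v_{i0},v_{i1}),\qquad 1\le i\le N_0.
\end{equation}
Here $m_i\in[0,1]$, and
$$
\Qcal_i(v,w)=N_i^{jk}Q_0(v_j,w_k)+M_i^{jk\alpha\beta}Q_{\alpha\beta}(v_j,w_k)
$$
is a combination, with constant coefficients, of the null forms
$$
Q_0(u,w)=-\del_tu\,\del_tw+\nabla u\cdot\nabla w,\qquad
Q_{\alpha\beta}(u,w)=\del_\alpha u\,\del_\beta w-\del_\beta u\,\del_\alpha w .
$$
Greek indices run from $0$ to $3$, with $x^0=t$, and $a,b$ run from $1$ to $3$. Repeated indices are summed. We write $r=|x|$ and $s=\sqrt{t^2-r^2}$.

\subsection{The difficulty and a new observation}

Energy estimates on hyperboloids give global existence and the bound $m_i|v_i|\lesssim t^{-3/2}$. The difficulty is to prove $|v_i|\lesssim t^{-1}$. The energy loses control of the undifferentiated solution as the mass vanishes, and the mass term obstructs the conformal estimates which would supply this control for waves.

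In \cite{Dong} this is overcome by bounding the $L^2$ norms of $v$ on flat slices. A quadratic change of unknown removes $Q_0$. The new unknown is split into three parts, one of which is split again. The parts are estimated in two further bootstrap arguments, with the help of a Hardy inequality and an $L^{6/5}$--$L^2$ estimate proved in Fourier space. A Klainerman-Sobolev inequality without the scaling field then gives the decay.

We need none of these steps. The existence proof already shows that the nonlinearity and its first two boost derivatives are $O(t^{-2}s^{-1})$, and we show that this information is enough. Two integrations give
\begin{equation}\label{eq:idea}
|F|\le t^{-2}s^{-1}\quad\Longrightarrow\quad F=\del_\alpha G^\alpha\quad\text{with}\quad |G^\alpha|\le4st^{-3}.
\end{equation}
The solution $u$ with source $F$ is therefore $\del_\alpha z^\alpha$, where $z^\alpha$ has source $G^\alpha$. The energy of $z^\alpha$ controls $u$ with no factor of the mass. By finite speed of propagation we may discard $G^\alpha$ in the future of a cone $t-r=\text{constant}$, and the Sobolev inequality then gives exactly $|u|\lesssim t^{-1}$.

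Several ingredients are borrowed. The tools in Section \ref{sec:pre} are due to Klainerman \cite{K85}, H\"ormander \cite{H} and LeFloch--Ma \cite{LM-book}. The estimate behind global existence is the one in \cite[Section 4]{Dong}; we run it as a contraction, a scheme also used in \cite{Dong19}. Estimating a solution through the energy of a primitive goes back at least to Morawetz \cite{M61}. The representation $u=\del_\alpha z^\alpha$ was used by Katayama \cite{Katayama}, and then in \cite{Dong19,Dong}, for nonlinearities which are divergences for algebraic reasons. Our contribution is to obtain this representation from the size of the source alone, and to combine it with the truncation. For zero mass, the resulting pointwise bound is a case of \cite[Proposition 3.1]{LM-cmp}, which is proved from the explicit solution formula for the wave equation.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
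Let $N\ge4$ be an integer and let $R\ge1$. There are constants $\eps_0,C>0$, depending only on $N$, $R$ and $\Qcal$, with the following property. Let $m_i\in[0,1]$ and $0<\eps<\eps_0$, and let the data be supported in $\{|x|\le R\}$, with
$$
\|v_{i0}\|_{H^{N+1}}+\|v_{i1}\|_{H^N}\le\eps\qquad\text{for all }i.
$$
Then \eqref{eq:model} has a global solution with $(v,\del_tv)\in C([2,\infty);H^{N+1}\times H^N)$, and
\begin{equation}\label{eq:decay}
|v_i(t,x)|\le\frac{C\eps}{t+m_it^{3/2}}.
\end{equation}
\end{theorem}

The case of equal masses and $N\ge6$ is \cite[Theorem 1.1]{Dong}, where the proof is written for $R=1$. Dependence on the support cannot be avoided even for free waves, since a wave coming in from far away can focus at a late time. The flat $L^2$ bounds of \cite{Dong} and its separate convergence theorem are not needed for Theorem \ref{thm:main}, and we do not reprove them.

We write $A\lesssim B$ for $A\le CB$, where $C$ never depends on $\eps$ or on the masses. In Section \ref{sec:key} all constants are absolute.

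\subsection{Outline}

Section \ref{sec:pre} recalls the standard tools, with proofs. Section \ref{sec:key} contains the new linear estimate. We construct the solution in Section \ref{sec:existence} and deduce \eqref{eq:decay} in Section \ref{sec:decay}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Functions will be supported in the cone $\Kcal=\{t\ge r+1\}$, where $1\le s\le t$. The level sets of $s$ are the hyperboloids $\Hcal_s$, and the part of $\Kcal$ below any of them is compact. We put
$$
\|u\|_s^2=\int_{\RR^3}\big|u\big(\sqrt{s^2+r^2},x\big)\big|^2\,dx .
$$
The Lorentz boosts are $L_a=x^a\del_t+t\del_a$. We write $L^J$ for a product of $|J|$ boosts, and $\Gamma^I$ for a product of $|I|$ fields $\Gamma\in\{\del_\alpha,L_a\}$. These commute with $P_m=-\Box+m^2$.

In the coordinates $(s,x)$ we have $dt\,dx=(s/t)\,ds\,dx$, and the coordinate vector fields are
$$
D_0=\frac st\,\del_t,\qquad D_a=\del_a+\frac{x^a}{t}\,\del_t=\frac{L_a}{t}.
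$$
With $Du=(D_0u,\dots,D_3u)$, it follows that
\begin{equation}\label{eq:D}
(s/t)|\del_\alpha u|\lesssim|Du|.
\end{equation}

\subsection{Commutators and null forms}

Since $L_a=tD_a$, we have $[L_a,D_\beta]=-(D_\beta t)D_a$. The components of $Dt=(s/t,x/t)$ are bounded, and a boost maps each of them to a polynomial in these components. Hence
\begin{equation}\label{eq:comm}
|L^JDu|\lesssim\sum_{|J'|\le|J|}|DL^{J'}u|.
\end{equation}

\begin{lemma}\label{lem:null}
If $Q$ is $Q_0$ or $Q_{\alpha\beta}$, then in $\Kcal$
$$
|\Gamma^IQ(u,w)|\lesssim\frac ts\sum_{|I_1|+|I_2|\le|I|}|D\Gamma^{I_1}u|\,|D\Gamma^{I_2}w|.
$$
\end{lemma}

\begin{proof}
The expression $\Gamma Q(u,w)-Q(\Gamma u,w)-Q(u,\Gamma w)$ vanishes for $Q_0$, by Lorentz and translation invariance. For $Q_{\alpha\beta}$ it is an antisymmetric form in $(\del u,\del w)$ with constant coefficients, so it is a combination of the forms $Q_{\alpha'\beta'}$. It therefore suffices to take $|I|=0$. Substitute $\del_a=D_a-(x^a/t)\del_t$. The coefficient of $\del_tu\,\del_tw$ is $-(s/t)^2$ for $Q_0$ and zero for $Q_{\alpha\beta}$. Every other term has a bounded coefficient and contains $\del_t=(t/s)D_0$ at most once.
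\end{proof}

\subsection{Sobolev inequality on hyperboloids}

\begin{lemma}\label{lem:sobolev}
Let $(t_*,x_*)\in\Hcal_s$, and let $B$ be the part of $\Hcal_s$ where $|x-x_*|<t_*/2$. On $B$ we have $t_*/2<t<3t_*/2$ and $t-r<2s^2/t_*$. If $u$ is of class $H^2$ on $B$, then
\begin{equation}\label{eq:sobolev}
t_*^{3/2}|u(t_*,x_*)|\lesssim\sum_{|J|\le2}\|\one_BL^Ju\|_s .
\end{equation}
\end{lemma}

\begin{proof}
The first claims hold because $t=\sqrt{s^2+r^2}$ is $1$-Lipschitz in $x$ and $t-r\le s^2/t$. Parametrise $B$ by $x=x_*+t_*y$ with $|y|<1/2$. Then $dx=t_*^3\,dy$ and $\del_{y^a}=(t_*/t)L_a$. Both $t_*/t$ and $L_b(t_*/t)$ are bounded by $2$ on $B$. So \eqref{eq:sobolev} follows from the embedding $H^2\subset L^\infty$ on the ball $|y|<1/2$.
\end{proof}

\subsection{Energy estimate}

For a distribution $F$ supported in $\Kcal$, let $u=P_m^{-1}F$ be the unique solution of $P_mu=F$ which vanishes for $t<0$. We use the following basic facts of the linear theory.
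\begin{itemize}
\item By uniqueness, $P_m^{-1}$ commutes with the fields $\Gamma$.
\item By finite speed of propagation, if $F$ is supported in a cone $\{t-r\ge U\}$, then so is $u$.
\item If $F\in H^k_\loc(\RR^4)$ with $k\ge0$, then $u\in H^{k+1}_\loc(\RR^4)$ and $(u,\del_tu)\in C(\RR;H^{k+1}\times H^k)$.
\end{itemize}

\begin{lemma}
Let $m\ge0$, let $F\in L^2_\loc(\RR^4)$ be supported in $\Kcal$, and let $u=P_m^{-1}F$. Then for $s\ge1$
\begin{equation}\label{eq:energy}
\Ecal_m(s,u)^{1/2}:=\big(\|Du\|_s^2+m^2\|u\|_s^2\big)^{1/2}\le\int_1^s\|F\|_\sigma\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $F$, integrate the identity
$$
2F\,\del_tu=\del_t\big((\del_tu)^2+|\nabla u|^2+m^2u^2\big)-2\del_a(\del_tu\,\del_au)
$$
over the region below $\Hcal_s$. The boundary integrand is
$$
(\del_tu)^2+|\nabla u|^2+2(x^a/t)\del_tu\,\del_au+m^2u^2=|Du|^2+m^2u^2 .
$$
Thus $\Ecal_m(s,u)=2\int_1^s\int_{\Hcal_\sigma}F\,D_0u\,dx\,d\sigma$. This gives $\frac{d}{ds}\Ecal_m\le2\|F\|_s\,\Ecal_m^{1/2}$, and hence \eqref{eq:energy}. In general, approximate $F$ in $L^2_\loc$ by smooth functions supported in $\Kcal$. The limit also defines $u$ and $Du$ on every $\Hcal_s$, as continuous functions of $s$ with values in $L^2$.
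\end{proof}

\section{Mass independent estimates for linear Klein-Gordon equations}\label{sec:key}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $m\ge0$, and let $F\in H^2_\loc(\RR^4)$ be supported in $\Kcal$, with
$$
|L^JF|\le A\,t^{-2}s^{-1}\qquad\text{for }|J|\le2 .
$$
Then in $\Kcal$ we have
$$
|P_m^{-1}F|\lesssim\frac{A}{t+mt^{3/2}}.
$$
\end{proposition}

We begin with \eqref{eq:idea}. The proof integrates first in time, with a weight which vanishes on the axis $r=0$, and then along rays from the origin.

\begin{lemma}\label{lem:div}
Let $F$ be measurable and supported in $\Kcal$, with $|F|\le t^{-2}s^{-1}$. Then $F=\del_\alpha G^\alpha$ in the sense of distributions, where the $G^\alpha$ are supported in $\Kcal$ and $|G^\alpha|\le4st^{-3}$.
\end{lemma}

\begin{proof}
Set $h=0$ outside $\Kcal$, and in $\Kcal$ set
$$
h(t,x)=\frac{r^2}{t^2}\int_r^tF(\tau,x)\,d\tau .
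$$
Since $r^2|F|\le r^2t^{-2}s^{-1}=\del_t(s/t)$, we have $|h|\le st^{-3}$. Therefore
$$
\widetilde F:=F-\del_th=\frac{s^2}{t^2}F+\frac{2h}{t}\qquad\text{satisfies}\qquad|\widetilde F|\le3st^{-4}.
$$
As in the Poincar\'e lemma, put
$$
g(t,x)=\int_0^1\lambda^3\widetilde F(\lambda t,\lambda x)\,d\lambda .
$$
This function is supported in $\Kcal$, because $\lambda(t-r)\ge1$ implies $t-r\ge1$. Since $st^{-4}$ is homogeneous of degree $-3$, we have $|g|\le3st^{-4}$. Differentiating the identity
$$
\mu^4g(\mu t,\mu x)=\int_0^\mu\lambda^3\widetilde F(\lambda t,\lambda x)\,d\lambda
$$
at $\mu=1$, in the sense of distributions, gives $\del_\alpha(x^\alpha g)=4g+x^\alpha\del_\alpha g=\widetilde F$. So we may take $G^0=h+tg$ and $G^a=x^ag$.
\end{proof}

The energy estimate now controls the solution itself.

\begin{lemma}\label{lem:L2}
Let $F$ be as in Lemma \ref{lem:div}. For all $m\ge0$, $s\ge1$ and $U>0$,
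$$
\big\|\one_{\{t-r<U\}}\,(s/t)\,P_m^{-1}F\big\|_s\lesssim U^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $G_U^\alpha=\one_{\{t-r<U\}}G^\alpha$ and $z^\alpha=P_m^{-1}G_U^\alpha$. The distribution $F-\del_\alpha G_U^\alpha$ is supported in $\{t-r\ge U\}$. By finite speed of propagation,
$$
P_m^{-1}F=\del_\alpha z^\alpha\qquad\text{in }\{t-r<U\}.
$$
By \eqref{eq:D} and \eqref{eq:energy}, it suffices to show that $\int_1^\infty\|G_U^\alpha\|_\sigma\,d\sigma\lesssim U^{1/2}$.

On $\Hcal_\sigma\cap\{t-r<U\}$ we have $\sigma^2=(t-r)(t+r)\le2Ut$, so $t\ge T:=\max\{\sigma,\sigma^2/(2U)\}$. Also $t\ge r$. Hence
$$
\|G_U^\alpha\|_\sigma\le4\sigma\Big(\int_{\RR^3}\max\{T,r\}^{-6}\,dx\Big)^{1/2}\lesssim\sigma T^{-3/2},
$$
and
$$
\int_1^\infty\|G_U^\alpha\|_\sigma\,d\sigma\lesssim\int_0^U\sigma^{-1/2}\,d\sigma+U^{3/2}\int_U^\infty\sigma^{-2}\,d\sigma=3U^{1/2},
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
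We may take $A=1$. Let $u=P_m^{-1}F$. For $|J|\le2$, Lemma \ref{lem:L2} applies to $L^Ju=P_m^{-1}L^JF$. Given $(t_*,x_*)\in\Kcal\cap\Hcal_s$, choose $U=2s^2/t_*$. Lemma \ref{lem:sobolev} gives
$$
t_*^{3/2}|u(t_*,x_*)|\lesssim\frac{t_*}{s}\sum_{|J|\le2}\big\|\one_{\{t-r<U\}}(s/t)L^Ju\big\|_s
\lesssim\frac{t_*}{s}\,U^{1/2}=(2t_*)^{1/2}.
$$
Thus $t|u|\lesssim1$. Next, since $\|t^{-2}\|_\sigma\lesssim\sigma^{-1/2}$, the inequalities \eqref{eq:sobolev} and \eqref{eq:energy} give
$$
mt_*^{3/2}|u(t_*,x_*)|\lesssim\sum_{|J|\le2}m\|L^Ju\|_s\lesssim\int_1^\infty\sigma^{-3/2}\,d\sigma\lesssim1 .
$$
Adding the two bounds proves the proposition.
\end{proof}

\section{Proof of global existence}\label{sec:existence}

\subsection{Reduction to zero initial data}

Translate time so that the data are given at $t_0=R+1$, and hence lie in $\Kcal$. This does not decrease $t$, so it suffices to prove \eqref{eq:decay} in the new coordinates.

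We first recall the local theory. The space $H^N(\RR^3)$ is an algebra, and the linear flow is bounded on $H^{N+1}\times H^N$ over bounded times, uniformly in $m_i\in[0,1]$. For small $\eps$, Picard iteration therefore gives a solution $\bar v$ on $[t_0,t_0+2]$, supported in $\Kcal$, with
$$
\|\del^I\bar v(t)\|_{L^2(\RR^3)}\lesssim\eps,\qquad|I|\le N+1 .
$$
Here $\del^I$ denotes spacetime derivatives, and higher time derivatives are read off from the equation.

Fix a smooth function $\theta(t)$ with $\theta=0$ for $t\le t_0+\frac13$ and $\theta=1$ for $t\ge t_0+\frac23$, and let $\chi(t)=\theta(t-1)$. Since $\theta=1$ near the support of $\chi$, the function $w=\theta\bar v$ satisfies, for $t\le t_0+2$,
\begin{equation}\label{eq:w}
P_{m_i}w_i=f_i+\chi\Qcal_i(w,w),\qquad w=0\quad\text{for }t\le t_0,
\end{equation}
where
$$
f_i=2\theta'\del_t\bar v_i+\theta''\bar v_i+(\theta-\chi)\Qcal_i(\bar v,\bar v).
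$$
The function $f$ vanishes near $t=t_0$ and $t=t_0+2$, and we extend it by zero. It is supported in a fixed compact subset of $\Kcal$, and $\|\del^If(t)\|_{L^2(\RR^3)}\lesssim\eps$ for $|I|\le N$. The Cauchy--Schwarz inequality and the embedding $H^2(\RR^3)\subset L^\infty$ give, since $N\ge4$,
\begin{equation}\label{eq:f}
\int_1^\infty\|\Gamma^If\|_s\,ds\lesssim\eps\quad(|I|\le N),\qquad
|\Gamma^If|\lesssim\eps\,t^{-2}s^{-1}\quad(|I|\le2).
\end{equation}
It remains to solve \eqref{eq:w} for all time.

\subsection{Bilinear estimates and the global solution}

Let $X$ be the space of $w\in H^{N+1}_\loc(\RR^4;\RR^{N_0})$ which are supported in $\Kcal$ and satisfy
$$
\|w\|_X:=\sum_{|I|\le N}\operatorname*{ess\,sup}_{s\ge1}\|D\Gamma^Iw\|_s<\infty .
$$
By \eqref{eq:D} and integration in time, this norm controls the $H^{N+1}$ norm on bounded sets. So $X$ is a Banach space, and its elements are of class $C^2$.

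\begin{lemma}
For $u,w\in X$ we have, almost everywhere,
\begin{align}
\big\|\Gamma^I\big(\chi\Qcal_i(u,w)\big)\big\|_s&\lesssim s^{-3/2}\|u\|_X\|w\|_X,&&|I|\le N,\label{eq:bil1}\\
\big|\Gamma^I\big(\chi\Qcal_i(u,w)\big)\big|&\lesssim t^{-2}s^{-1}\|u\|_X\|w\|_X,&&|I|\le2.\label{eq:bil2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sobolev} and \eqref{eq:comm},
\begin{equation}\label{eq:Dw}
|D\Gamma^Iw|\lesssim t^{-3/2}\|w\|_X,\qquad|I|\le N-2,
\end{equation}
and likewise for $u$. Each $\Gamma^I\chi$ is bounded in $\Kcal$, because $\chi=1$ outside a compact part of $\Kcal$. It therefore suffices to bound the products in Lemma \ref{lem:null}. Recall that $N\ge4$. If $|I|\le N$, then \eqref{eq:Dw} applies to at least one factor of each product, and $(t/s)t^{-3/2}\le s^{-3/2}$ gives \eqref{eq:bil1}. If $|I|\le2$, it applies to both factors, and this gives \eqref{eq:bil2}.
\end{proof}

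\begin{proof}[Proof of global existence in Theorem \ref{thm:main}]
Define $\Phi(w)_i=P_{m_i}^{-1}\big(f_i+\chi\Qcal_i(w,w)\big)$. By \eqref{eq:energy}, \eqref{eq:f} and \eqref{eq:bil1}, $\Phi$ maps $X$ to itself, and
$$
\|\Phi(w)\|_X\le C_1\big(\eps+\|w\|_X^2\big),\qquad
\|\Phi(u)-\Phi(w)\|_X\le C_1\big(\|u\|_X+\|w\|_X\big)\|u-w\|_X,
$$
with $C_1$ independent of the masses. If $8C_1^2\eps\le1$, then $\Phi$ is a contraction of the ball $\|w\|_X\le2C_1\eps$. Its fixed point $w$ solves \eqref{eq:w} globally. The source lies in $H^N_\loc$, so $(w,\del_tw)$ is continuous in time with values in $H^{N+1}\times H^N$.

By uniqueness of $C^2$ solutions of \eqref{eq:w}, we have $w=\theta\bar v$ for $t\le t_0+2$. We may thus set $v=\bar v$ on $[t_0,t_0+2]$ and $v=w$ on $[t_0+1,\infty)$, the two definitions agreeing on the overlap. Since $f=0$ and $\chi=1$ for $t\ge t_0+\frac53$, the function $v$ is a global solution of the original problem.
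\end{proof}

\section{Proof of the uniform pointwise decay}\label{sec:decay}

\begin{proof}[Proof of \eqref{eq:decay}]
By \eqref{eq:f}, \eqref{eq:bil2} and $\|w\|_X\lesssim\eps$, the source $F_i=f_i+\chi\Qcal_i(w,w)$ satisfies
$$
|L^JF_i|\lesssim\eps\,t^{-2}s^{-1},\qquad|J|\le2 .
$$
Proposition \ref{prop:key} gives $|w_i|\lesssim\eps/(t+m_it^{3/2})$, which is \eqref{eq:decay} for $t\ge t_0+1$. For $t_0\le t\le t_0+1$, it follows from $|\bar v|\lesssim\eps$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C86} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986), 267--282.

\bibitem{Dong19} S. Dong, The zero mass problem for Klein-Gordon equations, arXiv:1905.08620.

\bibitem{Dong} S. Dong, The zero mass problem for Klein-Gordon equations: quadratic null interactions, Forum Math. Sigma 10 (2022); arXiv:2004.10467. We follow the arXiv version of April 2020.

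\bibitem{DLW} S. Dong, P. G. LeFloch and Z. Wyatt, Global evolution of the U(1) Higgs boson: nonlinear stability and uniform energy bounds, Ann. Henri Poincar\'e 22 (2021), 677--713.

\bibitem{H} L. H\"ormander, {\sl Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.

\bibitem{Katayama} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012), 487--513.

\bibitem{K85} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{K86} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{LM-book} P. G. LeFloch and Y. Ma, {\sl The hyperboloidal foliation method}, World Scientific, 2014; arXiv:1411.4910.

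\bibitem{LM-cmp} P. G. LeFloch and Y. Ma, The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave-Klein-Gordon model, Comm. Math. Phys. 346 (2016), 603--665; arXiv:1507.01143.

\bibitem{M61} C. S. Morawetz, The decay of solutions of the exterior initial-boundary value problem for the wave equation, Comm. Pure Appl. Math. 14 (1961), 561--568.

\bibitem{S85} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Zhang} Q. Zhang, Global stability of the Dirac-Klein-Gordon system in two and three space dimensions, arXiv:2303.08278.

\bibitem{Zhao} J. Zhao, Uniform-in-mass global existence for 4D Dirac-Klein-Gordon equations, arXiv:2407.05378.

\end{thebibliography}

\end{document}
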